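\documentclass[11pt]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\CA}{\mathcal A}
\newcommand{\CU}{\mathcal U}
\newcommand{\CF}{\mathcal F}
\newcommand{\CO}{\mathcal O}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BC}{\mathbb C}
\newcommand{\BA}{\mathbb A}
\newcommand{\BP}{\mathbb P}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\De}{\Delta}

\begin{document}

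\title{Q-Systems, Universal Centralizers, and Local Acyclicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the cluster algebras of $Q$-systems, twisted or untwisted, are locally acyclic over the integers and for every choice of coefficients. In particular they are finitely generated and equal to their upper cluster algebras. The proof realizes the $Q$-system by minors on the universal centralizer of a Steinberg section, and shows that this scheme is finite over the values of the system at two distant times. It follows that the coordinate ring of the universal centralizer is generated by cluster variables. We also show that the analogous cluster algebra of a symmetrizable generalized Cartan matrix is locally acyclic only in finite type.
\end{abstract}

\maketitle

\section{Introduction}

The characters of Kirillov--Reshetikhin modules satisfy recurrences known as $Q$-systems, one for each affine Dynkin diagram. Outside type $A_{2r}^{(2)}$, these become exchange relations in a cluster algebra after a change of signs. This was shown in \cite{Ked,DFK} for untwisted types and in \cite{Wil} for twisted types. We study the resulting cluster algebras as rings.

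A cluster algebra $\CA$ is generated by its cluster variables, while its upper cluster algebra $\CU$ consists of the functions that are Laurent in every cluster. Geometry usually produces $\CU$, and the question of when $\CA=\CU$ goes back to \cite{BFZ}. Muller's local acyclicity \cite{Mul13,Mul14} is a stronger property. It implies $\CA=\CU$, and also that $\CA$ is finitely generated, normal, and locally a complete intersection. Our main result settles both questions for $Q$-systems.

\begin{thm*}[\ref{thm:main}]
The cluster algebra of the $Q$-system of any affine type other than $A_{2r}^{(2)}$, with any coefficients, is locally acyclic. In particular $\CA=\CU$.
\end{thm*}

In type $A$ the equality $\CA=\CU$ is known, since the algebra is then that of a unipotent cell in the loop group of $SL_2$ \cite{GLS}. Cautis and Williams used the resulting generators to identify the equivariant $K$-ring of the affine Grassmannian of $GL_n$ with a quantum cluster algebra. They conjectured an extension to other groups \cite[Conjecture 1.10]{CW}, and a first step was taken in \cite{Dum}. For moduli of $G$-local systems on unpunctured surfaces, $\CA=\CU$ was proved in \cite{IOS} by a method that needs a minuscule representation, and so omits $E_8$, $F_4$ and $G_2$. We have not found either property in the literature for $Q$-systems of general type.

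The exchange matrix of a simply-laced or twisted $Q$-system makes sense for any symmetrizable Cartan matrix \cite{Wil}. In this generality local acyclicity recovers the Cartan--Killing classification.

\begin{thm*}[\ref{thm:classification}]
Let $C$ be an indecomposable symmetrizable generalized Cartan matrix. A cluster algebra with exchange matrix $\left(\begin{smallmatrix}0&C\\-C&0\end{smallmatrix}\right)$ is locally acyclic if and only if $C$ is of finite type.
\end{thm*}

The usual way to prove local acyclicity starts from an arrow that lies on no bi-infinite path, and the quiver of a $Q$-system has no such arrow. We show instead that the variables $Q_{a,m}$ of the $Q$-system generate the unit ideal. This is not apparent from the recurrence, which in rank at least two is satisfied by the zero sequence. We deduce it from the geometry of the universal centralizer, the scheme of commuting pairs $(x,h)$ with $x$ in a Steinberg section. There the time evolution is multiplication of $h$ by a power of $x$.

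\begin{thm*}[\ref{thm:finite}, \ref{thm:centralizer}]
The universal centralizer is finite over the affine space whose coordinates are the values of the $Q$-system at two sufficiently distant times. Its complex coordinate ring is the cluster algebra $\BC\otimes\CA$.
\end{thm*}

In particular, the conserved quantities of the $Q$-system are polynomials in cluster variables (Corollary \ref{cor:ham}). These quantities were studied on Coxeter double Bruhat cells in \cite{GSV,Wil}. Minors of products of elements of the Steinberg section also appear in \cite{FL}.

For simply-laced groups the universal centralizer is, up to isogeny, the spectrum of the $K$-ring mentioned above \cite{BFM}. The last theorem therefore agrees with the Cautis--Williams conjecture at $q=1$. We prove nothing here about the quantum or categorical parts of that conjecture.

\section{Cluster Algebras and Q-Systems}

\subsection{Covers}
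We follow \cite{FZ07,Mul14}. Coefficients lie in a semifield $\BP$, the ground ring is $\BZ\BP$, and the exchange relation at an index $k$ is read from the $k$th column of the exchange matrix $B$. When $B$ is skew-symmetric, a positive entry $B_{ij}$ counts arrows $i\to j$.

\begin{defn}\textbf{(Local Acyclicity)}
Freezing a subset $S$ of a cluster gives a cluster algebra $\CA^\dagger\subset\CA[S^{-1}]$, called a cluster localization if equality holds. A cluster algebra is isolated if its exchange matrix is zero. It is locally acyclic if $\operatorname{Spec}\CA$ is covered by the spectra of isolated cluster localizations.
\end{defn}

\begin{prop}[\cite{Mul14}]\label{prop:muller}
A locally acyclic cluster algebra equals its upper cluster algebra, and a locally acyclic freezing is a cluster localization. Consequently, $\CA$ is locally acyclic if its unit ideal is generated by cluster variables, each belonging to a seed whose freezing at that variable is locally acyclic.
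\end{prop}

\begin{lemma}\label{lem:coeff}
Suppose $\det B\neq0$. If a set of cluster variables generates the unit ideal for trivial coefficients, then the corresponding set does so for any coefficients.
\end{lemma}

\begin{proof}
Let $\CA$ have initial cluster $(A_i)$ and coefficients $y_k\in\BP$. Let $\BP'$ be the torsion-free abelian group obtained by adjoining $|\det B|$th roots to $\BP$, and choose $m_i\in\BP'$ with $\prod_i m_i^{B_{ik}}=y_k$. By the separation formula \cite[Corollary 6.3]{FZ07}, the substitution $A_i\mapsto m_iA_i$ takes each coefficient-free cluster variable to the corresponding cluster variable of $\CA$ times an element of $\BP'$. So the given variables generate the unit ideal of $\BZ\BP'\otimes_{\BZ\BP}\CA$. This is a free $\CA$-module with a basis containing $1$, and the claim follows by taking coefficients of $1$.
\end{proof}

\subsection{Q-System Seeds}
Let $G$ be a simple, simply connected Chevalley group scheme over $\BZ$, with set of nodes $\tilde I$ and Cartan matrix $C_{ij}=\langle\al_j,\al_i^\vee\rangle$. Let $\si$ be a pinned automorphism of order $\ka$ such that no node is adjacent to its image. Choose representatives $I=\{1,\dots,r\}$ for the $\si$-orbits so that $I$ is a connected subdiagram. Writing $[a]$ for the orbit of $a$, put
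\[
e_a=|[a]|,\qquad t_a=\ka/e_a,\qquad P_{ba}=\sum_{i\in[b]}C_{ia}\qquad(a,b\in I).
\]
If $\ka>1$, call $a$ long if $e_a=\ka$ and short if $e_a=1$. There is then exactly one adjacent pair consisting of a long node $p$ and a short node $q$. We have $P_{pq}=-\ka$ and $P_{qp}=-1$, and all other entries of $P$ agree with those of $C$.

\begin{defn}\textbf{($Q$-Systems)}
The $Q$-system of $(G,\si)$ is the recurrence
\begin{equation}\label{eq:Q}
Q_{a,m-1}Q_{a,m+1}=Q_{a,m}^2+\prod_{b\neq a}\ \prod_{j=0}^{e_b-1}\bigl(Q_{b,\lceil(e_am-j)/e_b\rceil}\bigr)^{-C_{\si^jb,\,a}}
\qquad(a\in I,\ m\in\BZ).
\end{equation}
Its exchange matrix, indexed by $I\sqcup I'$ with $I'$ a second copy of $I$, is
\[
B=\begin{pmatrix}0&P\\-P&0\end{pmatrix}\ \text{ if }\ka=1,\qquad
B=\begin{pmatrix}P^T-P&P\\-P^T&0\end{pmatrix}\ \text{ if }\ka>1.
\]
\end{defn}

For $\ka=1$ the product in \eqref{eq:Q} is $\prod_{b\ne a}Q_{b,m}^{-C_{ba}}$. This gives the normalized $Q$-systems of simply-laced untwisted type. For $G$ of type $C_r,B_r,F_4,G_2$ it gives those of types $A_{2r-1}^{(2)},D_{r+1}^{(2)},E_6^{(2)},D_4^{(3)}$. For $\ka>1$, the pairs $(G,\ka)=(A_{2r-1},2)$, $(D_{r+1},2)$, $(E_6,2)$, $(D_4,3)$ give types $B_r^{(1)},C_r^{(1)},F_4^{(1)},G_2^{(1)}$. Up to conventions, $B$ is the matrix of \cite{Ked,DFK,Wil}. Note that $\det B=(\det P)^2\ne0$.

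Unless stated otherwise, $\CA$ now denotes the cluster algebra of $B$ with trivial coefficients and initial cluster $A_a=Q_{a,0}$, $A_{a'}=Q_{a,1}$. The recurrence is subtraction-free, so it determines nonzero elements $Q_{a,m}$ of the fraction field $\CF$. We include the following computation to fix conventions.

\begin{prop}[\cite{Ked,DFK,Wil}]\label{prop:shift}
Every $Q_{a,m}$ is a cluster variable. For each $n\in\BZ$ there is a seed $\Sigma_n$ of $\CA$ with exchange matrix $B$ and cluster $A_a=Q_{a,t_an}$, $A_{a'}=Q_{a,t_an+1}$.
\end{prop}

\begin{proof}
The system is invariant under $Q_{a,m}\mapsto Q_{a,m+t_a}$, so it suffices to pass from $\Sigma_0$ to $\Sigma_1$. If $\ka=1$, mutate at all unprimed indices. The exchange relations are \eqref{eq:Q} with $m=1$, and the $(a',b')$ entry changes by $2|P_{ab}|-2|P_{ab}|=0$. Interchanging primed and unprimed labels restores $B$.

If $\ka>1$, let $B^{(j)}$ be the skew-symmetric matrix that differs from $B$ only in that
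\[
B^{(j)}_{pq}=\ka-j-1,\qquad B^{(j)}_{p'q}=j+1,\qquad B^{(j)}_{q'p}=\ka-j,\qquad B^{(j)}_{q'p'}=j.
\]
Then $B^{(0)}=B$. For $0\le j<\ka$, mutating $B^{(j)}$ at the short unprimed indices and interchanging the short labels gives $B^{(j+1)}$. The exchange relations are \eqref{eq:Q} for short $a$ and $m=j+1$. The same operation at the long indices takes $B^{(\ka)}$ to $B$, and gives \eqref{eq:Q} for long $a$ and $m=1$.
\end{proof}

\section{The Universal Centralizer}

In this section we realize the $Q$-system by regular functions on an integral form of the universal centralizer.

Let $B_\pm=TN_\pm$ be the standard Borel subgroups and $\varphi_i\colon SL_2\to G$ the root homomorphisms. Write $E_i(z)$ and $F_i(z)$ for the simple root subgroups, and $\bar s_i=\varphi_i\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The principal minor $\De_i$ is the regular function on $G$ with $\De_i(n_-tn_+)=\omega_i(t)$. It is invariant under left and right multiplication by $\varphi_j(SL_2)$ for $j\neq i$, and $\De_{\si i}(\si(y))=\De_i(y)$. Put
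\[
g_i(z)=E_i(z)\bar s_i=\varphi_i\begin{pmatrix}z&-1\\1&0\end{pmatrix},\qquad
g_i'(z)=\bar s_i^{-1}F_i(z)=\varphi_i\begin{pmatrix}z&1\\-1&0\end{pmatrix}.
\]
The identity \cite[Theorem 1.17]{FZ99}, applied to $F_i(z)yE_i(z)$, says that
\begin{equation}\label{eq:FZ}
\De_i(y)\,\De_i(g_i'yg_i)=\De_i(g_i'y)\,\De_i(yg_i)+\prod_{j\neq i}\De_j(y)^{-C_{ji}}.
\end{equation}
For $z\in\BA^r$ define elements of $\hat G=G\rtimes\langle\si\rangle$ by
\[
g=g_1(z_1)\cdots g_r(z_r),\quad g'=g_1'(z_1)\cdots g_r'(z_r),\quad x=x(z)=g\si,\quad x'=x'(z)=g'\si.
\]
The elements $x(z)$ form the Steinberg section of $G\si$.

\begin{defn}\textbf{(Universal Centralizer)}
Let $\fX\subset\BA^r\times G$ be the closed subscheme over $\BZ$ defined by $hx=x'h$, and let $R$ be its coordinate ring. Let $\fZ\subset(\BA^r\times G)_\BC$ be defined by $hx=xh$.
\end{defn}

The element $\epsilon=(2\rho^\vee)(\sqrt{-1})\in T(\BC)$ is fixed by $\si$ and satisfies $x'=\epsilon x\epsilon^{-1}$. Hence $h\mapsto\epsilon^{-1}h$ identifies $\fX_\BC$ with $\fZ$.

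On $\fX$ define $h_n=hx^n\si^{-n}\in G$ for $n\in\BZ$, so that
\begin{equation}\label{eq:rec}
h_{n+1}=h_n\,\si^n(g)=g'\,\si(h_n).
\end{equation}
We set $Q_{a,m}=\De_a(h_{e_am})\in R$; Corollary \ref{cor:phi} will justify the notation. The automorphism $\tau(z,h)=(z,hx^\ka)$ of $\fX$ satisfies $\tau^*Q_{a,m}=Q_{a,m+t_a}$.

\begin{prop}\label{prop:Qminors}
For $a\in I$ and $0\le j<e_a$ we have
\begin{equation}\label{eq:minors}
\De_{\si^ja}(h_n)=Q_{a,\lceil(n-j)/e_a\rceil}.
\end{equation}
The functions $Q_{a,m}\in R$ satisfy \eqref{eq:Q}.
\end{prop}

\begin{proof}
The first equality of \eqref{eq:rec} gives $\De_a(h_{n+1})=\De_a(h_n)$ unless $e_a\mid n$, which proves \eqref{eq:minors} for $j=0$. The second gives $\De_{\si^ja}(h_n)=\De_{\si^{j-1}a}(h_{n-1})$ for $0<j<e_a$, which proves the rest.

Fix $a$ and $m$, and let $n=e_am$. Write $g=g_{<a}g_ag_{>a}$ and similarly for $g'$, noting that $\si^n(g_a)=g_a$. We apply \eqref{eq:FZ} with $i=a$ to
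\[
y=g'_{>a}\,\si(h_{n-1})\,\si^n(g_{<a}).
\]
By \eqref{eq:rec} and the invariance properties of $\De_a$, its values on $y$, $g_a'y$, $yg_a$, $g_a'yg_a$ are its values on $\si(h_{n-1})$, $h_n$, $\si(h_n)$, $h_{n+1}$. By \eqref{eq:minors} these are $Q_{a,m-1}$, $Q_{a,m}$, $Q_{a,m}$, $Q_{a,m+1}$.

For $i\in[b]$, the minor $\De_i(y)$ equals $\De_i(h_n)$ if $b>a$ and $\De_{\si^{-1}i}(h_n)$ if $b<a$. If $e_a=1$ then $C_{ia}$ is constant on $[b]$. If $e_a=\ka$ then $\De_i(h_n)$ is constant on $[b]$, by \eqref{eq:minors}. In both cases the product in \eqref{eq:FZ} equals $\prod_{i\notin[a]}\De_i(h_n)^{-C_{ia}}$, which is the product in \eqref{eq:Q}.
\end{proof}

Let $\la_a=\sum_{i\in[a]}\omega_i$, and let $V_a$ be the Weyl module over $\BZ$ with highest weight $\la_a$. We extend it to $\hat G$ by letting $\si$ fix the highest weight vector $v_a$. Write $v_a^*$ for the coefficient of $v_a$, and $\chi_a$ for the character of $V_a$. We will use the functions
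\[
\Theta_{a,n}=v_a^*(hx^nv_a)=\prod_{i\in[a]}\De_i(h_n),
\]
for which $\Theta_{a,\ka n}=Q_{a,t_an}^{\,e_a}$. We will also use that, for any weight $\mu$,
\begin{equation}\label{eq:orbit}
\mu-\si\mu=\sum_{b\in I}m_b\al_b\quad\Longrightarrow\quad\text{all }m_b=0.
\end{equation}
This follows by pairing with the $\si$-invariant coweights $\sum_{i\in[b]}\omega_i^\vee$. The next argument is Steinberg's \cite{St65}.

\begin{lemma}\label{lem:traces}
We have $\chi_a(x(z))=\chi_a(x'(z))$, and these polynomials generate $\BZ[z_1,\dots,z_r]$.
\end{lemma}

\begin{proof}
The first claim holds because $x'=\epsilon x\epsilon^{-1}$. The operator $g_b(z_b)$ changes weights by multiples of $\al_b$. Its component from the $\mu$-weight space to itself is $z_b^{\langle\mu,\al_b^\vee\rangle}$ times an integer matrix, and is zero if the exponent is negative. By \eqref{eq:orbit},
\[
\chi_a(x)=\sum_\mu n_\mu\prod_{b\in I}z_b^{\langle\mu,\al_b^\vee\rangle},\qquad n_\mu\in\BZ,
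\]
where $\mu$ runs over the $\si$-invariant dominant weights of $V_a$. The term $\mu=\la_a$ is $z_a$. The others involve only those $z_b$ with $\langle\la_b,\rho^\vee\rangle<\langle\la_a,\rho^\vee\rangle$, so the change of variables is unitriangular.
\end{proof}

Let $W$ be the Weyl group. For $J\subset I$ let $c_J$ be the product of the $s_a$, $a\in J$, in increasing order, and let $c=c_I$.

\begin{lemma}\label{lem:fixed}
The fixed space of $c_J\si$ is spanned by the $\la_a$ with $a\notin J$.
\end{lemma}

\begin{proof}
Applying the reflections one at a time gives $c_J\si\mu=\si\mu+\sum_{b\in J}m_b\al_b$. If this equals $\mu$, then every $m_b$ vanishes by \eqref{eq:orbit}. So $\mu$ is fixed by $\si$ and by each $s_b$ with $b\in J$. The converse is clear.
\end{proof}

In particular $c$ is $\si$-elliptic. It has minimal length in its $\si$-conjugacy class, since any shorter element lies in a proper $\si$-stable standard parabolic subgroup. Put $\bar c=\bar s_1\cdots\bar s_r$ and $\bar c'=\bar s_1^{-1}\cdots\bar s_r^{-1}$. The cross-section theorem \cite[Theorem 3.6(ii)]{HL} says that, over any field, each element of $N_+\bar c\si N_+$ is uniquely of the form $n_+x(z)n_+^{-1}$ with $n_+\in N_+$. Applying it to $\si^{-1}$ and transposing, each element of $N_-\bar c'\si N_-$ is uniquely of the form $n_-^{-1}x'(z)n_-$ with $n_-\in N_-$.

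\begin{prop}\label{prop:chart}
Over any field $F$, there is exactly one point of $\fX(F)$ at which the $Q_{a,0}$ and $Q_{a,1}$ take prescribed nonzero values.
\end{prop}

\begin{proof}
By \eqref{eq:minors}, the prescribed values determine $d_0,d_1\in T(F)$ such that a point as required has $\De_i(h_0)=\omega_i(d_0)$ and $\De_i(h_1)=\omega_i(d_1)$. Here $\si(d_0)=d_0$, and $\omega_i(d_0)=\omega_i(d_1)$ for $i\notin I$.

Given a point with $h=n_-d_0n_+$, define $y\in G$ by
\[
y\si=d_0\,(n_+xn_+^{-1})=(n_-^{-1}x'n_-)\,d_0.
\]
Then $\De_i(y)=\De_i(h_1)$, and
\begin{equation}\label{eq:cell}
d_0^{-1}y\in N_+\bar cN_+,\qquad yd_0^{-1}\in N_-\bar c'N_-.
\end{equation}
Conversely, if $y$ satisfies \eqref{eq:cell}, the cross-section theorem gives unique $n_\pm,z,z'$ with $y\si=d_0n_+x(z)n_+^{-1}=n_-^{-1}x'(z')n_-d_0$. Lemma \ref{lem:traces} forces $z=z'$. It therefore suffices to show that exactly one $y=y_-d_1y_+$ with $y_\pm\in N_\pm$ satisfies \eqref{eq:cell}.

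Since $c$ is a product of distinct simple reflections, $N_-\cap B_+cB_+$ consists of the elements $F_1(u_1)\cdots F_r(u_r)$ with all $u_a\ne0$. The relation $F_a(u)=E_a(u^{-1})\bar s_a\al_a^\vee(u)E_a(u^{-1})$ puts such an element in $N_+\bar c\,\gamma(u)N_+$, where
\[
\gamma(u)=\prod_{a\in I}(s_r\cdots s_{a+1}\al_a^\vee)(u_a).
\]
The map $\gamma$ is an isomorphism onto the subtorus where $\omega_i=1$ for all $i\notin I$. The first condition of \eqref{eq:cell} reads $\gamma(u)=\bar c^{-1}d_0\bar c\,d_1^{-1}$, and the right side lies in this subtorus. So it holds for exactly one $y_-$, independently of $y_+$. By transposition, the second condition holds for exactly one $y_+$, independently of $y_-$.
\end{proof}

\begin{cor}\label{cor:phi}
There is a ring homomorphism $\phi\colon R\to\CF$ taking each $Q_{a,m}$ to the cluster variable of the same name.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:chart} to the initial cluster in $\CF$, and use Proposition \ref{prop:Qminors}.
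\end{proof}

\section{Nonvanishing and Finiteness}

We now prove that the $Q_{a,m}$ have no common zero on $\fX$, and that $R$ is integral over the subring they generate. Both facts rest on the way multiplication by $x$ and $x'$ moves an element between Birkhoff cells.

Let $F$ be a field. For $y\in\hat G(F)$, let $u(y)\in W\rtimes\langle\si\rangle$ be the element with $y\in B_-u(y)B_+$. Note that $v_a^*(yv_a)\neq0$ if $u(y)$ fixes $\la_a$.

\begin{lemma}\label{lem:fold}
Let $y\in\hat G(F)$, $z\in F^r$ and $u=u(y)$. There are subsets $J,J'\subset I$ with
\[
u(yx)=u\,c_J\si,\qquad u(x'y)=c_{J'}\si\,u
\]
and with the following property. If $\la$ is dominant, and either $c_J\si$ fixes $u^{-1}\la$ or $c_{J'}\si$ fixes $u\la$, then $u\la=\la$.
\end{lemma}

\begin{proof}
Right multiplication by an element of $B_+s_aB_+$ takes $B_-wB_+$ into $B_-ws_aB_+\cup B_-wB_+$, and the second cell can occur only if $w\al_a>0$. Multiply $y$ by the factors $g_1,\dots,g_r$ in turn, and let $J$ be the set of steps at which the cell changes. Then $u(yx)=uc_J\si$.

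Suppose $c_J\si$ fixes $\mu=u^{-1}\la$. By Lemma \ref{lem:fixed}, $\mu$ is fixed by $\si$ and by $s_b$ for $b\in J$. For $a\notin J$, the element $w$ indexing the cell at step $a$ therefore satisfies $w\mu=\la$, as well as $w\al_a>0$. Hence $\langle\mu,\al_a^\vee\rangle=\langle\la,w\al_a^\vee\rangle\ge0$. Thus $\mu$ is dominant. Being $\si$-invariant, it lies in the $W$-orbit of $\la$, so $\mu=\la$.

The argument for $x'$ is the same. Left multiplication by $g_a'\in B_-s_aB_-$ takes $B_-wB_+$ into $B_-s_awB_+\cup B_-wB_+$, and the second cell can occur only if $w^{-1}\al_a>0$.
\end{proof}

We will use Springer's theorem that the centralizer of $c\si$ in $W$ is generated by $(c\si)^\ka$ \cite[Corollary 4.4 and Theorem 7.6]{Spr}.

\begin{prop}\label{prop:nonvanishing}
At every point of $\fX(F)$, some $Q_{a,t_an}$ is nonzero.
\end{prop}

\begin{proof}
Suppose they all vanish. We first claim that every $Q_{a,m}$ vanishes. Only short nodes with $\ka>1$ need an argument, and we induct on the distance from $a$ to the long nodes. By induction the product in \eqref{eq:Q} is zero, so $Q_{a,m}^2=Q_{a,m-1}Q_{a,m+1}$. Thus $Q_{a,m-1}=0$ implies $Q_{a,m}=0$, which proves the claim. By \eqref{eq:minors}, every $\Theta_{a,n}$ vanishes.

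Let $u_n=u(hx^n)$. Since $(hx^n)x=x'(hx^n)$, Lemma \ref{lem:fold} gives
\[
u_{n+1}=u_nc_J\si=c_{J'}\si u_n,
\]
with $J$ and $J'$ depending on $n$. If $a\notin J'$, then $c_{J'}\si$ fixes $\la_a$, so $c_J\si$ fixes $u_n^{-1}\la_a$. Then $u_n\la_a=\la_a$ and $\Theta_{a,n}\ne0$, a contradiction. Hence $J'=I$. Now $c_J\si$ is conjugate to $c\si$, so $J=I$ by Lemma \ref{lem:fixed}.

This holds for all $n\in\BZ$. So $u_n=u_0(c\si)^n$, and $u_0\in W$ commutes with $c\si$. By Springer's theorem $u_n=1$ for some $n$, which again gives $\Theta_{a,n}\neq0$.
\end{proof}

The next lemma is an analogue of Lusztig's observation that the Deligne--Lusztig variety of a Coxeter element lies in the open Schubert cell \cite{Lus}.

\begin{lemma}\label{lem:eigen}
Let $y\in\hat G(F)$ and $z\in F^r$. If $yv_a$ is an eigenvector of $x'$, or $v_a^*\circ y$ is an eigenvector for composition with $x$, then $v_a^*(yv_a)\neq0$.
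\end{lemma}

\begin{proof}
The highest weight occurring in $yv_a$ is $u(y)\la_a$, and the highest weight on which $v_a^*\circ y$ is nonzero is $u(y)^{-1}\la_a$. So in the first case $u(x'y)\la_a=u(y)\la_a$, and in the second $u(yx)^{-1}\la_a=u(y)^{-1}\la_a$. Either way, $u(y)$ fixes $\la_a$ by Lemma \ref{lem:fold}.
\end{proof}

A morphism of affine schemes of finite type over $\BZ$ is finite if it is proper, and properness can be tested on discrete valuation rings. In the next two proofs, $\CO$ is such a ring, with uniformizer $\varpi$ and fraction field $K$. We must show that a $K$-point of $\fX$ is an $\CO$-point whenever the given functions take values in $\CO$ there. We may assume $\CO$ is complete.

\begin{prop}\label{prop:fibrewise}
For each $n$, the morphism $(z_a,\Theta_{a,n})_{a\in I}\colon\fX\to\BA^{2r}$ is finite.
\end{prop}

\begin{proof}
Suppose all $z_a$ and $\Theta_{a,n}$ lie in $\CO$. By the Cartan decomposition,
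\[
hx^n=k_1\,\nu(\varpi^{-1})\,k_2,\qquad k_1\in G(\CO),\quad k_2\in G(\CO)\si^n,
\]
for a unique dominant cocharacter $\nu$. Since $g,g'\in G(\CO)$, equation \eqref{eq:rec} shows that $h_n$ and $\si(h_n)$ lie in the same double coset. Hence $\si\nu=\nu$. We must show that $\nu=0$.

If not, choose $a\in I$ with $\langle\al_a,\nu\rangle>0$, and let $d=\langle\la_a,\nu\rangle>0$. Every weight $\mu\ne\la_a$ of $V_a$ satisfies $\mu\le\la_a-\al_i$ for some $i\in[a]$, so $\langle\mu,\nu\rangle<d$. Thus $\varpi^dhx^n$ acts integrally on $V_a$. Denoting reduction modulo $\varpi$ by a bar, it reduces to the rank one operator
\[
\xi=(\bar k_1v_a)\otimes(v_a^*\circ\bar k_2).
\]
From $\xi\bar x=\bar x'\xi$ we see that $\bar k_1v_a$ is an eigenvector of $\bar x'$, and that $v_a^*\circ\bar k_2$ is an eigenvector of $\bar x$. Lemma \ref{lem:eigen} gives $v_a^*(\xi v_a)\ne0$. So $\varpi^d\Theta_{a,n}$ is a unit, contradicting $\Theta_{a,n}\in\CO$.
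\end{proof}

It remains to remove the $z_a$. The point is that the bound on $h$ given by Proposition \ref{prop:fibrewise} is uniform along orbits of $\tau$.

\begin{thm}\label{thm:finite}
For all sufficiently large $N$, the morphism $(Q_{a,0},Q_{a,t_aN})_{a\in I}\colon\fX\to\BA^{2r}$ is finite.
\end{thm}

\begin{proof}
Let $V=\bigoplus_aV_a$. By Proposition \ref{prop:fibrewise}, each matrix entry of $h^{\pm1}$ on $V$ satisfies a monic equation with coefficients in $\BZ[z_a,Q_{a,0}:a\in I]$. Let $D_1$ bound the degrees in $z$ of these coefficients. By Lemma \ref{lem:traces}, each $z_a$ is an integer polynomial in the $\chi_b(x)$, of degree at most $D_2$, say. Take $N>2D_1D_2$.

Consider a $K$-point with all $Q_{a,0}$ and $Q_{a,t_aN}$ in $\CO$. Extend the absolute value to $\overline K$, and let $\|\cdot\|$ be the largest absolute value of a matrix entry on $V$. Put $M=\max(1,|z_1|,\dots,|z_r|)$. The monic equations, evaluated at our point and at its image under $\tau^N$, give $\|h^{-1}\|\le M^{D_1}$ and $\|hx^{\ka N}\|\le M^{D_1}$. Hence $\|x^{\ka N}\|\le M^{2D_1}$.

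Let $L$ be the maximum of $1$ and the absolute values of the eigenvalues of $x$ on $V$. Then $|\chi_b(x)|\le L$, so $M\le L^{D_2}$. Therefore
\[
L^{\ka N}\le M^{2D_1}\le L^{2D_1D_2}.
\]
This forces $L=1$, so all $z_a$ lie in $\CO$. Now $h\in G(\CO)$ by Proposition \ref{prop:fibrewise}.
\end{proof}

\section{Local Acyclicity}

The results of the previous section supply the first step of a cover of $\operatorname{Spec}\CA$. After that step, freezing a variable creates a source in the quiver, and we can argue as in \cite{Mul13}.

\begin{thm}\label{thm:unit}
In $\CA$, the element $1$ is a polynomial in the $Q_{a,t_an}$ with integer coefficients and zero constant term.
\end{thm}

\begin{proof}
Let $R_0\subset R$ be the subring generated by the $Q_{a,t_an}$. By Theorem \ref{thm:finite}, $R$ is integral over $R_0$. A prime of $R_0$ containing all the $Q_{a,t_an}$ would therefore lie under a prime of $R$, contradicting Proposition \ref{prop:nonvanishing}. So these elements generate the unit ideal of $R_0$. Apply $\phi$.
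\end{proof}

\begin{thm}\label{thm:main}
Every cluster algebra whose exchange matrix is the matrix $B$ of a $Q$-system is locally acyclic, and so equals its upper cluster algebra.
\end{thm}

\begin{proof}
For subsets $J\subset K\subset I$, let $B(J,K)$ be the principal submatrix of $B$ on $J\sqcup K'$. We show by induction on $|J|+|K|$ that every cluster algebra with exchange matrix $B(J,K)$ is locally acyclic, whatever its coefficients. If $J=\emptyset$ it is isolated. Otherwise, let $J_0$ be a connected component of the subdiagram $J$.

Suppose some $a\in K\smallsetminus J$ is adjacent to some $b\in J_0$. The exchange relation at $a'$ has the form
\[
A_{a'}\widetilde A_{a'}=p^++p^-\prod_{j\in J}A_j^{-P_{ja}},\qquad p^\pm\in\BP.
\]
Since $P_{ba}<0$, the variables $A_{a'}$ and $A_b$ generate the unit ideal. The freezings at these variables have matrices $B(J,K\smallsetminus a)$ and $B(J\smallsetminus b,K)$. We conclude by induction and Proposition \ref{prop:muller}.

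Suppose there is no such $a$. Then $B(J_0,J_0)$ is a direct summand of $B(J,K)$. It is also the matrix of a $Q$-system. Indeed, if $\ka=1$ or $J_0$ contains both $p$ and $q$, it is the matrix of the diagram $\bigcup_{a\in J_0}[a]$ with the restriction of $\si$. Otherwise $P$ is symmetric on $J_0$, and it is the matrix of the simply-laced diagram $J_0$ with the trivial automorphism.

Apply Proposition \ref{prop:shift}, Theorem \ref{thm:unit} and Lemma \ref{lem:coeff} to this summand. They show that the unit ideal is generated by cluster variables, each of which sits at an unprimed index $b\in J_0$ of a seed with matrix $B(J,K)$. The corresponding freezings have matrices $B(J\smallsetminus b,K)$, and we conclude as before.
\end{proof}

For the converse we construct a prime ideal that no isolated localization contains in its spectrum. The construction extends the grading argument used for the Markov quiver in \cite{BFZ,Mul13}.

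\begin{lemma}\label{lem:nonneg}
Let $C$ be a symmetrizable generalized Cartan matrix, and let $w_a$ be nonnegative integers with $\sum_bw_bC_{ba}\le0$ for all $a$. In the cluster algebra of $\left(\begin{smallmatrix}0&C\\-C&0\end{smallmatrix}\right)$ with trivial coefficients, the substitution $A_a=A_{a'}=\xi^{w_a}$ takes every cluster variable into $\BZ[\xi]$.
\end{lemma}

\begin{proof}
Add frozen variables $Z_a$ so that the exchange binomials at $a$ and $a'$ are
\[
A_{a'}^2+Z_a\prod_{b\ne a}A_{b'}^{-C_{ba}}\qquad\text{and}\qquad A_a^2+Z_a\prod_{b\ne a}A_b^{-C_{ba}}.
\]
Grade by a lattice with basis $(\omega_a)$, with $\deg A_a=\deg A_{a'}=\omega_a$ and $\deg Z_a=\sum_bC_{ba}\omega_b$. The binomials are homogeneous, hence so is every cluster variable $f$.

For a Laurent monomial of $f$, let $k_a$ be its exponent of $Z_a$ and $d_a$ its total degree in $A_a$ and $A_{a'}$. We must show that $\sum_aw_ad_a\ge0$. By homogeneity $d+Ck$ is the same for all monomials of $f$, so $\sum_aw_ad_a$ is a weakly increasing function of each $k_a$. We may therefore assume that $k$ is minimal, in the componentwise order, among the exponents occurring in $f$. We claim that then each $d_a\geq0$.

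Let $f_a$ be the sum of the terms of $f$ in which $Z_b$ has exponent $k_b$ for all $b\neq a$. By minimality, $d_a$ is the largest value of $i+j$ over the terms $A_a^iA_{a'}^j\cdots$ of $f_a$. Let $i_0$ and $j_0$ be the least values of $i$ and $j$. Suppose $d_a<0$, so that one of $i_0,j_0$ is negative.

If $i_0<0$, the Laurent phenomenon shows that the coefficient of $A_a^{i_0}$ in $f$ is divisible by the $|i_0|$th power of the first binomial. The same holds for $f_a$, because that binomial involves no $Z_b$ with $b\ne a$. So $f_a$ has a term with $i=i_0$ and $j\ge j_0-2i_0$. Since $i+j<0$, we get $j_0<i_0<0$. By symmetry, $j_0<0$ implies $i_0<j_0<0$. These implications together give a contradiction.
\end{proof}

\begin{thm}\label{thm:classification}
Let $C$ be an indecomposable symmetrizable generalized Cartan matrix. A cluster algebra with exchange matrix $\left(\begin{smallmatrix}0&C\\-C&0\end{smallmatrix}\right)$ and any coefficients is locally acyclic if and only if $C$ is of finite type.
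\end{thm}

\begin{proof}
Finite type is covered by Theorem \ref{thm:main}. Otherwise, \cite[Theorem 4.3]{Kac} provides positive integers $w_a$ as in Lemma \ref{lem:nonneg}. Sending $\BP$ to $1$ and then substituting $A_a=A_{a'}=\xi^{w_a}$ gives a homomorphism $\psi$ from the cluster algebra to $\BZ[\xi]$. The image of each cluster variable is a subtraction-free expression in $\xi$, so its lowest nonzero coefficient is positive.

Suppose the prime $\psi^{-1}(\xi\BZ[\xi])$ lies in the spectrum of an isolated cluster localization, obtained by freezing part of some cluster. The frozen variables are then positive at $\xi=0$. The exchange binomial of any other variable of that cluster involves only frozen variables, so that variable is also nonzero, hence positive, at $\xi=0$. Every cluster variable is subtraction-free in this cluster, and so is positive at $\xi=0$. This contradicts $\psi(A_a)=\xi^{w_a}$.
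\end{proof}

\section{The Coordinate Ring}

We return to a pair $(G,\si)$ and its cluster algebra $\CA$ with trivial coefficients.

\begin{cor}\label{cor:ham}
We have $\phi(R)\subset\CA$. In particular, the conserved quantities $\phi(\chi_a(x))$ of the $Q$-system are polynomials with integer coefficients in cluster variables.
\end{cor}

\begin{proof}
By Theorem \ref{thm:finite}, $\phi(R)\subset\CF$ is integral over $\CA$. By Theorem \ref{thm:main}, $\CA$ is an intersection of Laurent polynomial rings, so it is integrally closed.
\end{proof}

\begin{thm}\label{thm:centralizer}
The scheme $\fZ\cong\fX_\BC$ is a smooth irreducible variety, and $\phi$ induces an isomorphism $\BC[\fZ]\cong\BC\otimes\CA$.
\end{thm}

\begin{proof}
We work over $\BC$. The fiber of $\fZ$ over $z$ is the centralizer of $x(z)$ in $G$, and it has dimension at most $r$ by Proposition \ref{prop:fibrewise}. So the $G$-orbit of $x(z)$ has codimension at most $r$. Its tangent space is killed by the $d\chi_a$, which are independent along the Steinberg section by Lemma \ref{lem:traces}. Hence the map
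\[
G\times\BA^r\to G\si,\qquad(h,z)\mapsto hx(z)h^{-1},
\]
is smooth of relative dimension $r$. By Lemma \ref{lem:traces} its base change to the Steinberg section is $\fZ$. Thus $\fZ$ is smooth of pure dimension $2r$.

Each $Q_{a,m}$ divides some $\Theta_{a,n}$. By Proposition \ref{prop:fibrewise}, its zero locus therefore meets every fiber of $\fX_\BC\to\BA^r$ in dimension at most $r-1$. So the open set where all $Q_{a,0}$ and $Q_{a,1}$ are nonzero is dense. It maps bijectively to $(\BC^*)^{2r}$ by Proposition \ref{prop:chart}. It follows that $\fX_\BC$ is irreducible, and that $\phi$ identifies its function field with $\BC(Q_{a,0},Q_{a,1}:a\in I)$. Corollary \ref{cor:ham} now gives $\BC[\fX]\subset\BC\otimes\CA$.

For the reverse inclusion, let $f_n=\prod_aQ_{a,t_an}$. Freezing the unprimed variables of $\Sigma_n$ gives an isolated cluster algebra. By Proposition \ref{prop:muller} it equals $\CA[f_n^{-1}]$, and it is generated by the $Q_{a,t_an}^{\pm1}$ and the $Q_{a,t_an\pm1}$. Hence every element of $\CA$ is regular outside the closed set $Y=\bigcap_n\{f_n=0\}$. Since $\fX_\BC$ is normal, it suffices to show that $Y$ has codimension at least $2$.

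The fibers of $Y\to\BA^r$ have dimension at most $r-1$, so it is enough to show that this map is not dominant. If it were, $Y$ would contain a point $(z,h)$ with $z_1,\dots,z_r$ algebraically independent over $\BQ$. By Lemma \ref{lem:traces}, the eigenvalues of $x^\ka$ on $\bigoplus_aV_a$ would generate a field of transcendence degree $r$, and hence a multiplicative group of rank at least $r$. The Zariski closure $\Gamma$ of $\langle x^\ka\rangle$ would then have dimension at least $r$. But $Y$ is stable under $\tau$, so its fiber over $z$ contains $h\Gamma$, a contradiction.
\end{proof}

\begin{example}
Let $G=SL_2$ and write $Q_m=Q_{1,m}$. Then $x'$ is the transpose of $x=\left(\begin{smallmatrix}z&-1\\1&0\end{smallmatrix}\right)$, and the points of $\fX$ are given by
\[
h=\begin{pmatrix}Q_0&-Q_{-1}\\-Q_{-1}&Q_{-2}\end{pmatrix},\qquad Q_0+Q_{-2}=zQ_{-1},\qquad Q_0Q_{-2}-Q_{-1}^2=1.
\]
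The last equation is an identity of the kind given by Theorem \ref{thm:unit}. Corollary \ref{cor:ham} amounts to the formula $z=Q_0Q_3-Q_1Q_2$. Theorem \ref{thm:finite} holds with $N=3$, as one sees from the monic equations
\[
(z^2-1)^2-(z^3-3z)Q_0Q_3+Q_0^2+Q_3^2=0,\qquad Q_{-1}^2-zQ_0Q_{-1}+Q_0^2+1=0.
\]
\end{example}

\end{document}
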